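\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\let\al=\alpha
\let\gm=\gamma
\let\sg=\sigma
\let\vf=\varphi
\let\sse=\subseteq
\let\tm=\times
\let\sm=\setminus
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\cD{\mathcal D}
\def\zZ{\mathbb Z}
\def\Aut{\mathsf{Aut}}
\def\Hom{\mathsf{Hom}}
\def\hom{\mathsf{hom}}
\def\List{\mathsf{List}}
\def\SAT{\mathsf{SAT}}

\begin{document}
\title{A short proof of the classification of counting graph homomorphisms modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bulatov and Kazeminia (2022) determined the complexity of counting homomorphisms to a
fixed graph modulo a prime, settling a conjecture of Faben and Jerrum. Their proof
develops a prime factorization theory for bipartite graphs and modular versions of
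several reductions from the algebraic theory of constraint satisfaction. We give a
short, self-contained proof of the full theorem that needs neither. One argument
covers all primes and all graphs, with or without loops. Its main tool is the partial
order on the maximal bicliques of a bipartite graph.
\end{abstract}

\section{Introduction}

The subject of this paper is the complexity of finding, modulo a prime $p$, the number
of homomorphisms from an input graph to a fixed graph. A complete classification was
obtained by Bulatov and Kazeminia \cite{BK22}. Our purpose is to prove it by elementary
means.

\paragraph{Counting graph homomorphisms}
Graphs are finite and undirected. They may have loops but have no multiple edges. A
\emph{homomorphism} from $G$ to $H$ is a map $V(G)\to V(H)$ that takes edges to edges.
We write $\hom(G,H)$ for the number of such maps, and $\#\Hom(H)$ for the problem of
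computing this number from $G$. Call $H$ \emph{basic} if each of its connected
components is an isolated vertex, a complete bipartite graph, or a complete graph with
a loop at every vertex. Dyer and Greenhill \cite{DG00} proved that $\#\Hom(H)$ is
solvable in polynomial time if $H$ is basic, and is \#P-complete otherwise.

\paragraph{Modular counting}
The problem $\#_p\Hom(H)$ asks for $\hom(G,H)$ modulo $p$. It lies in the class
$\#_p$P of \#P functions reduced modulo $p$. Completeness refers to polynomial time
Turing reductions, written $\le_T$. Since the Cook--Levin reduction can be made
parsimonious, the problem $\#_p\SAT$ of counting the satisfying assignments of a CNF
formula modulo $p$ is $\#_p$P-complete \cite{Val79,Fab08}.

Symmetries of $H$ can make modular counting easy. Let $\pi$ be an automorphism of $H$
of order $p$, and let $H^\pi$ be the subgraph induced by its fixed points.

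\begin{lemma}[\cite{FJ15}]\label{lem:reduce}
For every graph $G$ we have $\hom(G,H)\equiv\hom(G,H^\pi)\pmod p$.
\end{lemma}

\begin{proof}
Composition with $\pi$ splits the homomorphisms into orbits of size $1$ or $p$. Those
in orbits of size $1$ are the homomorphisms to $H^\pi$.
\end{proof}

Repeating this step, we arrive at a graph $H^{*p}$ that is \emph{$p$-rigid}, that is,
has no automorphism of order $p$. It is unique up to isomorphism \cite{FJ15}, although
the proof below works for any choice. Faben and Jerrum \cite{FJ15} conjectured for
$p=2$ that this reduction explains every case in which modular counting is easier than
exact counting. The extension to all primes was suggested in \cite{GLS18} and
conjectured in \cite{LGCF21}.

\paragraph{The existing results}
For $p=2$ the conjecture was verified for trees \cite{FJ15}, cactus graphs
\cite{GGR14}, square-free graphs \cite{GGR16} and $K_4$-minor-free graphs
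\cite{FGRZ21}. For arbitrary $p$ it was verified for trees \cite{GLS18}, square-free
graphs \cite{KB19}, and bipartite graphs that avoid two induced subgraphs on six
vertices \cite{LGCF21}. Bulatov and Kazeminia then proved it in general.

\begin{theorem}[\cite{BK22}]\label{the:main}
Let $p$ be a prime and $H$ a graph. If $H^{*p}$ is basic, then $\#_p\Hom(H)$ is
solvable in polynomial time. Otherwise it is $\#_p$P-complete.
\end{theorem}

By the result of Dyer and Greenhill, this says that $\#_p\Hom(H)$ is easy or hard
exactly when $\#\Hom(H^{*p})$ is.

The proof in \cite{BK22} is the only one we know of. It describes the automorphisms of
direct powers of a graph through Cartesian skeletons and prime factorization,
extending the theory in \cite{HIK11} to bipartite graphs. From this description it
derives modular reductions for primitive positive definitions and for quotients. It
then treats bipartite graphs, loopless nonbipartite graphs and graphs with loops
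separately. The second case draws on an algebraic proof of the Hell--Ne\v set\v ril
theorem, and the other two need a special argument for $p=2$. Later work on general
relational structures \cite{KB25,BK26} singles out the automorphism theorem and the
primitive positive reductions as the facts on which the classification rests. Wang
\cite{Wang26} has recently described the automorphisms of products of twin-free
bipartite graphs by another route, based on McKenzie's strict refinement theorem.

In this paper we prove Theorem~\ref{the:main} without these tools and without the
division into cases. The only results used without proof are the completeness of
$\#_p\SAT$ and Cauchy's theorem on finite groups. Hardness is obtained even for
loopless input graphs.

Several ideas are taken from earlier work. From \cite{BK22} we keep the goal of finding
a \emph{non-degenerate thick Z-graph}. We also keep the method of proving that gadgets
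exist by a count in the style of Lov\'asz \cite{Lov67} in the square of the target,
after its twin classes have been reduced modulo $p$. The passage to a bipartite target
is from \cite{LGCF21}. Pinning and the final reduction from $\#_p\SAT$ are known
\cite{GGR16,GLS18,Fab08}, and we include short proofs.

The new step is to consider all candidate Z-graphs together, where \cite{BK22} fixes
one in advance. The candidates are the covers in the poset of maximal bicliques. If all
of them were degenerate, each would put a restriction on the automorphisms that have to
be counted in the square. A distance argument shows that these restrictions together
leave only permutations of twins. The full automorphism group therefore never has to be
determined.

\section{Outline of the proof}\label{sec:outline}

By Lemma~\ref{lem:reduce} we may assume that $H$ is $p$-rigid. Suppose first that $H$
is basic. The number $\hom(G,H)$ is multiplicative over the components of $G$, and an
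isolated vertex gives the factor $|V(H)|$. If $G$ is connected and has an edge, the
number is a sum over the components of $H$. A complete looped graph on $q$ vertices
contributes $q^{|V(G)|}$. A complete bipartite graph with sides of sizes $a,b$
contributes $a^lb^r+a^rb^l$ if $G$ is bipartite with sides of sizes $l,r$. All other
contributions are zero. This proves the first part of Theorem~\ref{the:main}.

From now on $H$ is $p$-rigid and has a component $H_0$ that is not basic.

\smallskip
\textbf{The bigraph $K$.}
A \emph{bigraph} is a bipartite graph with a designated left and right side.
Homomorphisms and automorphisms of bigraphs are required to preserve the sides. If
$H_0$ is bipartite, let $X,Y$ be its sides. Otherwise let $X=Y=V(H_0)$; here a loop
counts as an odd cycle. Let $K$ be the bigraph whose sides are disjoint copies of $X$
and $Y$, with $x\in X$ adjacent to $y\in Y$ when $xy$ is an edge of $H$.

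Two vertices of a graph are \emph{twins} if they have the same neighbourhood. The
bigraph $K$ has the following properties.
\begin{itemize}
\item[(K1)] $K$ is connected, has an edge, and is not complete bipartite.
\item[(K2)] Every twin class of $K$ has fewer than $p$ vertices.
\end{itemize}
Property (K1) is clear if $H_0$ is bipartite. Otherwise any two vertices of $H_0$ are
joined by walks of both parities, so $K$ is connected, and $K$ is not complete because
$H_0$ is not a complete looped graph. For (K2), twins in $K$ lie on the same side and
are twins in $H$. A cyclic permutation of $p$ twins would be an automorphism of $H$ of
order $p$.

\smallskip
\textbf{Bicliques.}
A \emph{biclique} of a bigraph is a pair $(U,W)$ of nonempty sets of left and right
vertices such that every vertex of $U$ is adjacent to every vertex of $W$. It is
\emph{maximal} if no other biclique contains it. In that case each of its sides $U,W$
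is the set of common neighbours of the other. A set is \emph{closed} if it is a side of
a maximal biclique. Closed sets are unions of twin classes, and the neighbourhood
$N(z)$ of a non-isolated vertex $z$ is closed.

Let $P(K)$ be the set of maximal bicliques of $K$, ordered by
\[
(U,W)\le(U',W')\iff U\sse U'\iff W\supseteq W'.
\]
This is the concept lattice of $K$ \cite{GW99}, less any element with an empty side. A
\emph{cover} in a poset is a pair $\ba<\bb$ with no element strictly between. The
covers are the edges of an undirected graph, the \emph{cover graph}.

\smallskip
\textbf{Instances.}
An \emph{instance} is a bigraph $G$ together with a finite list of \emph{constraints}
$v\in U$, where $v$ is a vertex of $G$ and $U$ is a closed set of $K$ on the same side.
A vertex may carry several constraints. A \emph{solution} is a homomorphism
$\vf:G\to K$ with $\vf(v)\in U$ for every constraint. Let $Z(G)\in\zZ_p$ be the number
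of solutions modulo $p$. Further conditions, which may involve sets that are not
closed, are written after a semicolon: $Z(G;\,v\in A)$ counts the solutions with
$\vf(v)\in A$. Let $\#_p\List(K)$ be the problem of computing $Z(G)$ for instances in
which every connected component carries a constraint.

Hardness follows from the chain
\[
\#_p\SAT\ \le_T\ \#_p\List(K)\ \le_T\ \#_p\Hom(H).
\]

\subsection{$\#_p\List(K)\le_T\#_p\Hom(H)$}

This step is a form of pinning and is proved in Section~\ref{sec:pinning}.

\begin{proposition}\label{pro:pinning}
$\#_p\List(K)\le_T\#_p\Hom(H)$, by a reduction that queries only loopless graphs.
\end{proposition}

\subsection{$\#_p\SAT\le_T\#_p\List(K)$}

A \emph{nested pair} $(C,S)$ consists of closed sets $C\subsetneq S$ of $K$. It is
\emph{non-degenerate} if some instance $G$ has a vertex $v$ with
\[
Z(G;\,v\in C)\ne0\qquad\text{and}\qquad Z(G;\,v\in S\sm C)\ne0,
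\]
and \emph{degenerate} otherwise. A cover $(C,T)<(S,B)$ in $P(K)$ has two nested pairs:
$(C,S)$ on the left and $(B,T)$ on the right. The next statement is the core of the
proof. It is prepared in Section~\ref{sec:auto} and proved in
Section~\ref{sec:search}.

\begin{proposition}\label{pro:cover}
$P(K)$ has a cover both of whose nested pairs are non-degenerate.
\end{proposition}

Such a cover lets us simulate Boolean variables and clauses, as we show in
Section~\ref{sec:sat}.

\begin{proposition}\label{pro:sat}
If $P(K)$ has a cover both of whose nested pairs are non-degenerate, then
$\#_p\SAT\le_T\#_p\List(K)$.
\end{proposition}

The three propositions together prove Theorem~\ref{the:main}.

\section{Inclusion--exclusion and pinning}\label{sec:pinning}

Let $Q$ be a set of pairs of vertices of a graph $G$. For $F\sse Q$, obtain $G/F$ by
identifying the two vertices of each pair in $F$, keeping all edges and all conditions
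on the images of vertices. Fix a target graph, and let $n_F$ be the number of
homomorphisms from $G/F$ to it that meet the conditions. These correspond to the
homomorphisms from $G$ that meet the conditions and are constant on each pair in $F$.
By inclusion--exclusion, the number that meet the conditions and take distinct values
on every pair in $Q$ is
\begin{equation}\label{equ:ie}
\sum_{F\sse Q}(-1)^{|F|}\,n_F.
\end{equation}
We use this formula twice, each time with the fact that an injective homomorphism from
a finite graph to itself is an automorphism. The first use is the pinning argument of
\cite{BD07}, in the modular form given in \cite{BK22}.

\begin{proof}[Proof of Proposition~\ref{pro:pinning}]
Let $G$ be an instance with a constraint in every component. Regard closed sets as
subsets of $V(H)$. Every neighbour in $H$ of a vertex of $X$ lies in $Y$, and vice
versa. Hence each side of a maximal biclique of $K$ is the set of common neighbours,
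in $H$, of the other side.

Form a graph $G^+$ from the disjoint union of $G$ and a copy of $H$ as follows. For
each constraint $v\in U$, take the maximal biclique with side $U$, and join $v$ to the
copies of all vertices on its other side. A homomorphism $G^+\to H$ that is the
identity on the copy of $H$ is then the same as a homomorphism $G\to H$ that satisfies
the constraints. As every component has a constraint, such a map sends left vertices
into $X$ and right vertices into $Y$. So these maps are exactly the solutions of $G$.

A homomorphism $G^+\to H$ that is injective on the copy of $H$ restricts to an
automorphism $\pi$ there, and composing it with $\pi^{-1}$ gives a map of the kind just
described. The number of such homomorphisms is therefore $|\Aut(H)|\cdot Z(G)$ modulo
$p$. We compute it by \eqref{equ:ie}, taking for $Q$ all pairs of distinct vertices in
the copy. This needs a constant number of oracle calls. Since $H$ is $p$-rigid,
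Cauchy's theorem shows that $|\Aut(H)|$ is invertible modulo $p$, and we obtain $Z(G)$.

Finally, suppose a query has a loop at a vertex $v$. Replace $v$ by $p$ pairwise
adjacent loopless vertices, each joined to the other neighbours of $v$. Rotating the
new vertices splits the homomorphisms to $H$ into orbits of size $1$ or $p$. Those in
orbits of size $1$ send all the new vertices to one looped vertex, and so correspond to
the homomorphisms from the original query. Thus the loops can be removed one at a time
without changing the answer.
\end{proof}

\section{Automorphisms of the square}\label{sec:auto}

In this section we show that an automorphism of the square of $K$ that respects one
nested pair from each cover can only permute twins.

\subsection{The poset of maximal bicliques}

\begin{lemma}\label{lem:connected}
The cover graph of $P(K)$ is connected and has an edge.
\end{lemma}

\begin{proof}
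Among the maximal bicliques that contain a left vertex $x$, the one with right side
$N(x)$ is the least. Among those that contain a right vertex $y$, the one with left
side $N(y)$ is the greatest. Comparable elements are linked by a chain of covers, so
maximal bicliques with a common vertex lie in the same component of the cover graph.
Every edge of $K$ lies in a maximal biclique and $K$ is connected, so the cover graph
is connected. If it had only one vertex, $K$ would be complete bipartite, contrary to
(K1).
\end{proof}

Products of connected posets and their automorphisms have a classical theory
\cite{Has51,Duf84}. We need only the following fact, which comes directly from the
familiar additivity of distances in Cartesian products \cite{HIK11}.

\begin{lemma}\label{lem:poset}
Let $P$ be a finite poset with connected cover graph, and order $P\tm P$
coordinatewise. Suppose an automorphism $\sg$ of $P\tm P$ fixes every $(\ba,\ba)$, and
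there is no cover $\ba<\bb$ for which it interchanges $(\ba,\bb)$ and $(\bb,\ba)$. Then
$\sg$ is the identity.
\end{lemma}

\begin{proof}
Let $d$ be the distance in the cover graph of $P$. For a cover $\ba<\bb$, the only
elements strictly between $(\ba,\ba)$ and $(\bb,\bb)$ are $(\ba,\bb)$ and $(\bb,\ba)$,
so $\sg$ fixes both. Thus $\sg$ fixes $(\ba,\bb)$ whenever $d(\ba,\bb)\le1$.

A cover in $P\tm P$ is a cover in one coordinate and an equality in the other. Hence
the distance from $(\bx,\by)$ to $(\ba,\bb)$ in the cover graph of $P\tm P$ is
$d(\bx,\ba)+d(\by,\bb)$. Let $\sg(\bx,\by)=(\bx',\by')$. Since $\sg$ preserves
distances,
\[
d(\bx,\ba)-d(\bx',\ba)=d(\by',\bb)-d(\by,\bb)\qquad\text{whenever }d(\ba,\bb)\le1.
\]
Fixing $\bb$, we see that the left side has the same value at $\ba=\bb$ and at each
neighbour of $\bb$. By connectivity both sides equal a constant $c$. Taking $\ba=\bx$
and $\ba=\bx'$ gives $-d(\bx,\bx')=c=d(\bx,\bx')$, so $c=0$ and $\bx'=\bx$. Taking
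$\bb=\by$ now gives $\by'=\by$.
\end{proof}

\subsection{The reduced square}

The \emph{square} $K^2$ is the bigraph with sides $X\tm X$ and $Y\tm Y$, in which two
pairs are adjacent if they are adjacent in both coordinates. A homomorphism to $K^2$ is
the same as a pair of homomorphisms to $K$.

The two coordinate projections of a biclique of $K^2$ are bicliques of $K$. So every
biclique of $K^2$ is contained in a product $(U\tm U',W\tm W')$ of maximal bicliques
$(U,W)$ and $(U',W')$ of $K$. These products are bicliques and none contains another.
They are therefore exactly the maximal bicliques of $K^2$, and
$P(K^2)\cong P(K)\tm P(K)$ as posets.

The neighbourhood of $(z,z')$ in $K^2$ is the nonempty set $N(z)\tm N(z')$. Hence the
twin classes of $K^2$ are products of twin classes of $K$, and by (K2) their sizes are
not divisible by $p$. In each class keep $r$ vertices, where $r\in\{1,\dots,p-1\}$ is
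the size of the class modulo $p$. Let $J$ be the bigraph induced by the vertices kept.
It has two properties.
\begin{itemize}
\item[(J1)] Intersection with $V(J)$ identifies the twin classes of $K^2$ with those of
$J$, and identifies $P(K)\tm P(K)$ with $P(J)$. This holds because adjacency depends
only on twin classes, and $J$ meets every class.
\item[(J2)] Take a bigraph $G$ and any conditions of the form $\vf(v)\in M$, with $M$ a
union of twin classes of $K^2$. The numbers of homomorphisms $\vf:G\to K^2$ and
$\vf:G\to J$ that meet the conditions are congruent modulo $p$. Indeed, whether a map
is counted depends only on the classes of its values, and the number of maps with
prescribed classes is a product of class sizes.
\end{itemize}

Given a family $\cD$ of nested pairs, call the following subsets of $V(K^2)$
\emph{marked}:
\[
U\tm U\quad\text{for each closed set $U$ of $K$},\qquad
C\tm(S\sm C)\quad\text{for each $(C,S)\in\cD$}.
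\]
A marked set is a nonempty union of twin classes, so it meets $V(J)$. A map defined on
$V(J)$ \emph{respects the marks} if it sends $M\cap V(J)$ into $M$ for every marked set
$M$.

\begin{lemma}\label{lem:rigid}
Suppose $\cD$ contains at least one of the two nested pairs of every cover in $P(K)$.
Then the number of automorphisms of $J$ that respect the marks is not divisible by $p$.
\end{lemma}

\begin{proof}
Every permutation of $V(J)$ that preserves each twin class is an automorphism that
respects the marks. The number of these permutations is a product of factorials $r!$
with $r<p$. So it suffices to show that there are no others.

Let $\sg$ be an automorphism that respects the marks. Being injective, it maps each set
$M\cap V(J)$ with $M$ marked onto itself. By (J1) it induces an automorphism of
$P(K)\tm P(K)$. This fixes every $(\ba,\ba)$, because the sides of that biclique are
marked. For a cover $\ba=(C,T)<\bb=(S,B)$ we have
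\[
(\ba,\bb)=(C\tm S,\ T\tm B),\qquad(\bb,\ba)=(S\tm C,\ B\tm T).
\]
The set $C\tm(S\sm C)$ lies in the first of these bicliques and is disjoint from the
second. The set $B\tm(T\sm B)$ lies in the second and is disjoint from the first. At
least one of the two sets is marked, so $\sg$ does not interchange the two bicliques.

By Lemmas~\ref{lem:connected} and~\ref{lem:poset}, $\sg$ fixes every maximal biclique
of $J$, and hence every closed set of $J$. In particular, for each vertex $z$ of $J$ we
have $N_J(\sg(z))=\sg(N_J(z))=N_J(z)$. Thus $\sg(z)$ is a twin of $z$.
\end{proof}

\section{Thick Z-graphs}

\subsection{Finding a non-degenerate cover}\label{sec:search}

Degeneracy is a statement about one vertex of an instance. We first extend it to many
vertices at once.

\begin{lemma}\label{lem:many}
Let $(C_1,S_1),\dots,(C_m,S_m)$ be degenerate nested pairs, where $m\ge1$. Let
$v_1,\dots,v_m$ be vertices of an instance $G$, not necessarily distinct, with $v_i$ on
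the same side as $S_i$. Then
\[
Z(G;\,v_i\in C_i\text{ for all }i)\cdot Z(G;\,v_i\in S_i\sm C_i\text{ for all }i)=0.
\]
\end{lemma}

\begin{proof}
For $I\sse\{1,\dots,m\}$, let $G_I$ be the instance obtained from $G$ by adding the
constraints $v_i\in S_i$ for $i\in I$ and $v_i\in C_i$ for $i\notin I$. The first
factor is $c=Z(G_\emptyset)$, and we may assume $c\ne0$.

We show by induction on $|I|$ that $Z(G_I)=c$ for all $I$. Suppose $Z(G_I)=c$ and
$i\notin I$. Let $G'$ be $G_I$ without the $i$th added constraint. Then
$Z(G';\,v_i\in C_i)=c\ne0$, so degeneracy gives $Z(G';\,v_i\in S_i\sm C_i)=0$. Adding
the two equations yields $Z(G_{I\cup\{i\}})=c$.

The indicator function of $S_i\sm C_i$ is that of $S_i$ minus that of $C_i$. Expanding,
we find that the second factor equals
\[
\sum_I(-1)^{m-|I|}Z(G_I)=c\,(1-1)^m=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:cover}]
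Let $\cD$ be the family of all degenerate nested pairs. Suppose the proposition fails,
so that $\cD$ satisfies the hypothesis of Lemma~\ref{lem:rigid}.

Let $G$ be the instance whose bigraph is $J$ and which has the constraint $z\in U$
whenever $U$ is closed and the vertex $z$ lies in $U\tm U$. List all triples
$(z_i,C_i,S_i)$, $i=1,\dots,m$, such that $(C_i,S_i)\in\cD$ and $z_i$ is a vertex of
$J$ lying in $C_i\tm(S_i\sm C_i)$. A cover exists by Lemma~\ref{lem:connected}, so
$\cD$ is nonempty and $m\ge1$.

Let $Q$ consist of all pairs of distinct vertices on the same side of $J$. For
$F\sse Q$, let $n_F$ be the number of homomorphisms $J/F\to J$ that, viewed as maps on
$V(J)$, respect the marks. By (J2) we may replace the target $J$ by $K^2$ without
changing $n_F$ modulo $p$. A homomorphism $(\vf_1,\vf_2):J/F\to K^2$ respects the marks
exactly when $\vf_1$ and $\vf_2$ are solutions of $G/F$ with $\vf_1(z_i)\in C_i$ and
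$\vf_2(z_i)\in S_i\sm C_i$ for all $i$. Hence, by Lemma~\ref{lem:many},
\[
n_F\equiv Z(G/F;\,z_i\in C_i\text{ for all }i)\cdot
Z(G/F;\,z_i\in S_i\sm C_i\text{ for all }i)=0.
\]
By \eqref{equ:ie}, the number of injective homomorphisms $J\to J$ that respect the
marks is divisible by $p$. These are precisely the automorphisms counted in
Lemma~\ref{lem:rigid}, a contradiction.
\end{proof}

\subsection{$\#_p\SAT$ and thick Z-graphs}\label{sec:sat}

It remains to prove Proposition~\ref{pro:sat}. A cover with non-degenerate pairs
expresses weighted independent sets in bipartite graphs, which are hard to count by a
theorem of G\"obel, Lagodzinski and Seidel \cite{GLS18}. We give the reduction from
$\#_p\SAT$ directly. As in \cite{Fab08,GLS18}, it relies on gadgets whose counts cancel
modulo $p$.

\begin{proof}[Proof of Proposition~\ref{pro:sat}]
Let $(C,T)<(S,B)$ be the given cover, and put $A=S\sm C$ and $D=T\sm B$. All edges
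between $C$ and $T$, and between $S$ and $B$, are present. There is no edge $ad$ with
$a\in A$ and $d\in D$: otherwise $(C\cup\{a\},B\cup\{d\})$ would be a biclique, and a
maximal biclique containing it would lie strictly between $(C,T)$ and $(S,B)$. In the
terminology of \cite{BK22}, the set $S\cup T$ induces a thick Z-graph.

A \emph{left gadget} is a connected instance with a distinguished vertex, its
\emph{root}, that is constrained to $S$. In a solution the root has \emph{state} $0$ if
it is mapped into $C$, and state $1$ if it is mapped into $A$. A \emph{right gadget} is
defined in the same way, with $T,B,D$ in place of $S,C,A$. The \emph{weight} of a
gadget is the vector $(w_0,w_1)\in\zZ_p^2$, where $w_j$ counts the solutions in which
the root has state $j$.

Suppose we take disjoint gadgets and join some left roots to some right roots. Each new
edge forbids its two ends from both having state $1$, and has no other effect. So $Z$
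of the resulting instance is a sum over the assignments of states that no edge forbids,
and each term is the product of the corresponding entries of the weights.

Take an instance $G$ and a vertex $v$ witnessing that $(C,S)$ is non-degenerate. Delete
the components not containing $v$, which divides both counts by the same nonzero
factor, and add the constraint $v\in S$. The result is a left gadget $L$ of weight
$(\gm,\al)$ with $\al\gm\ne0$. In the same way $(B,T)$ gives a right gadget whose
weight has two nonzero entries.

\smallskip
{\sc Claim.} There are a left gadget of weight $(r,-r)$ and a right gadget of weight
$(s,-s)$, with $r,s\ne0$.
\smallskip

Let $\Omega_L,\Omega_R\sse\zZ_p^2$ be the sets of weights of left and right gadgets.
Join the root of $L$ to the root of a right gadget, and keep the former as the root.
This shows that the invertible linear map
\[
(w_0,w_1)\mapsto\bigl(\gm(w_0+w_1),\ \al w_0\bigr)
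\]
sends $\Omega_R$ into $\Omega_L$. By symmetry a map of the same form sends $\Omega_L$
into $\Omega_R$. The two sets are finite, so both maps are bijections between them, and
we may take preimages. The preimage of $(\gm,\al)\in\Omega_L$ is $(1,0)\in\Omega_R$.
Its preimage is a vector $(0,t)\in\Omega_L$ with $t\ne0$. The preimage of that is
$(t/\al,-t/\al)\in\Omega_R$. Exchanging left and right gives the other gadget, and the
claim is proved.

\smallskip
Join the root of a new right gadget of weight $(s,-s)$ to left roots $u_1,\dots,u_k$.
Summing over its state gives the factor $s-s=0$ if all the $u_i$ have state $0$, and
the factor $s$ otherwise. In this way we can \emph{impose} the clause
$u_1\vee\dots\vee u_k$ at the cost of a factor $s$.

Let $\Phi$ be a CNF formula with $n$ variables and $m$ clauses. For each variable $x$
take two copies of $L$, with roots named $x$ and $\bar x$, and a left gadget of weight
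$(r,-r)$, with root $z_x$. Impose the clauses
\[
x\vee\bar x,\qquad z_x\vee x,\qquad z_x\vee\bar x .
\]
Also impose every clause of $\Phi$, reading each literal as the root of that name. Call
the resulting instance $G_\Phi$. It is constructed in polynomial time, and each of its
components carries a constraint.

The first clause excludes the states $x=\bar x=0$. Summing over the state of $z_x$
gives $r-r=0$ if $x=\bar x=1$. If exactly one of $x,\bar x$ has state $1$, then $z_x$
must have state $1$, and the three left gadgets contribute $-r\al\gm$. So only truth
assignments remain, and the clauses of $\Phi$ select the satisfying ones. If there are
$\#\Phi$ of these, then
\[
Z(G_\Phi)=s^{3n+m}(-r\al\gm)^n\cdot\#\Phi\qquad\text{in }\zZ_p .
\]
The coefficient is nonzero, so $Z(G_\Phi)$ determines $\#\Phi$ modulo $p$.
\end{proof}

This completes the proof of Theorem~\ref{the:main}.

\end{document}
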